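# Optimal erasure of which-path information from an asymmetric quantum dot by a static cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fine-structure splitting $\Delta$ of a quantum dot marks the two biexciton decay paths in frequency and degrades the polarisation entanglement of the emitted photons. Several cavity designs are known to remove part of this information. We determine how much can be removed when each step of the cascade couples to its own, otherwise arbitrary, passive cavity network. The error is $\varepsilon=1-PC$, where $P$ is the pair efficiency and $C$ the concurrence without time resolution. We show that $\varepsilon$ never vanishes, and bound it below in terms of the coupling strength $g$, the biexciton lifetime $\tau$ and the storage time $T$ of the first photon's cavity. We then construct cavities that attain the bound within a factor of two, for any splitting, when $\tau\gg T\gg1/g$. For small splitting the optimum is asymptotically $27\Delta^4/(2048\,g^6\tau T)$. One of these cavities emits exact Bell states with probability arbitrarily close to unity.

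## I. Introduction

The biexciton cascade of a quantum dot can supply entangled photon pairs on demand [1]. In an asymmetric dot the intermediate excitons are split by an energy $\Delta$, and the emitted state is

$$|\psi_x\rangle|xx\rangle+|\psi_y\rangle|yy\rangle ,$$

with two different spectral wave packets. Detectors that resolve neither time nor frequency see entanglement only to the extent that these packets overlap.

Stace, Milburn and Barnes [2] proposed restoring the overlap with a pair of degenerate cavity modes on each step of the cascade. They proved that a balanced cavity gives unit visibility when both emission times are known. The phase of the state depends on those times, however, and their numerically computed phase-averaged visibility $\mathcal Q$ stays below unity.

Johne *et al.* [3] and Pathak and Hughes [4] later used polarisation-split modes to align the exciton polaritons, the latter reporting unfiltered concurrences above 80%. Coupling the biexciton to a mode as well was considered in [5]. Spectral filtering [6] raises the concurrence further but discards pairs. Schumacher *et al.* [7] obtained high entanglement from a cavity at half the biexciton energy. The splitting can also be undone by time-dependent control [8,9], as recently demonstrated [10]. For static cavities we know of no bound covering all designs, and of no design giving exact Bell states with efficiency approaching unity.

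In this paper we supply both, allowing any passive network on each step of the cascade. Let $\varepsilon_{\min}(\tau,T)$ be the infimum of $1-PC$ over networks with couplings at most $g$, biexciton lifetime at most $\tau$ and storage time at most $T$. For $\Delta>0$ put

$$\sigma^2=g^2+\frac{\Delta^2}{4},\quad s=\frac{\Delta^2}{4\sigma^2},\quad K_-=\frac{s^2}{g^2\left(\frac{32}{27}+\frac32s\right)},\quad K_+=\frac{\min(s^2,s/2)}{g^2}.\tag{1}$$

Our main result is that, as $gT\to\infty$ and $\tau/T\to\infty$,

$$K_-\le\liminf 4\tau T\varepsilon_{\min}\le\limsup 4\tau T\varepsilon_{\min}\le K_+<2K_-,\tag{2}$$

and that both limits are asymptotic to $27\Delta^4/(512g^6)$ as $\Delta/g\to0$. Each side follows from an explicit inequality at finite $\tau$ and $T$. We also show that the cavities of [2–4] have error floors that no increase of $\tau$ removes.

Section II defines the model, Sec. III derives the emitted state and Sec. IV quantifies its entanglement. Section V proves the lower bound and Sec. VI gives the matching cavities. We then discuss an example and the limits of the model.

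## II. System Hamiltonian

The dot has a biexciton state, two excitons $|x\rangle$ and $|y\rangle$, and a ground state. A finite network $A$ of modes couples to the upper transitions, and a second network $B$ to the lower ones. As in the analytical treatment of [2], we make the rotating wave approximation and neglect coupling of each network to the other step, dephasing, and emission into non-cavity modes. The system starts in the biexciton state with no photons, and $\hbar=1$.

A single $A$ photon evolves under $H_A$. A single excitation shared by the excitons and the $B$ modes evolves under $H_B$. Here

$$H_A=h_A-\tfrac i2L_A^\dagger L_A,\qquad H_B=h_B-\tfrac i2L_B^\dagger L_B,$$

where $h_{A,B}$ are Hermitian and $L_{A,B}$ map mode amplitudes to output ports, some of which may represent loss. We have $L_B|x\rangle=L_B|y\rangle=0$. The exciton block of $h_B$ is diagonal with entries $m_{x,y}=m\pm\Delta/2$, and its exciton–photon block has operator norm at most $g$. All eigenvalues of $H_A$ and $H_B$ have negative imaginary part, so that the networks empty. They are otherwise arbitrary and may mix polarisations.

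The biexciton, whose energy we take as zero, couples to

$$v=\gamma_x\otimes|x\rangle+\gamma_y\otimes|y\rangle,\qquad\|\gamma_x\|,\|\gamma_y\|\le g,$$

where $\gamma_i$ is a vector of couplings to the $A$ modes. Until a photon escapes, the biexciton amplitude $\alpha$ and the rest of the state $u$ obey

$$i\dot\alpha=\langle v,u\rangle,\qquad i\dot u=H_2u+\alpha v,\qquad H_2=H_A\otimes1+1\otimes H_B.\tag{3}$$

The biexciton lifetime and the storage time are

$$\tau=\int_0^\infty|\alpha|^2dt,\qquad T=\max_{\|y\|=1}\int_0^\infty\|e^{-iH_At}y\|^2dt,$$

and we assume $\tau<\infty$. The cavity of [2] has one mode per polarisation in each network, with $T=1/\kappa$ and $g=\max_j q_j/2$.

## III. Derivation of the two-photon state

### A. Properties of a damped network

Let $H=h-\frac i2L^\dagger L$ be any of $H_A$, $H_B$, $H_2$, and let $R(z)=(z-H)^{-1}$. Since every excitation eventually leaves, the map from $y$ to the wave packet $Le^{-iHt}y$, $t>0$, is an isometry. The unitary Fourier transform of this packet is $i(2\pi)^{-1/2}LR(\omega)y$. Writing $y=(z-H)Ry$ gives

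$$-2\,\mathrm{Im}\langle y,R(z)y\rangle=2\,\mathrm{Im}z\,\|R(z)y\|^2+\|LR(z)y\|^2.\tag{4}$$

For $H_A$ and $H_2$, the operator $X=\int_0^\infty e^{iH^\dagger t}e^{-iHt}dt$ has norm at most $T$, because $e^{-iH_Bt}$ is a contraction. It satisfies $i(XH-H^\dagger X)=1$. The expectation of this equation in $R(E)y$, for real $E$, gives $\|Ry\|^2\le2T\|Ry\|\|y\|$. Together with Eq. (4),

$$\|R(E)\|\le2T,\qquad\|LR(E)\|\le2\sqrt T.\tag{5}$$

### B. Emitted amplitude

Let $f_i$ and $\phi_i$ be the wave packets of $\gamma_i$ in network $A$ and of $|i\rangle$ in network $B$. Equation (3) gives $u(t)=-i\int_0^t\alpha(t')e^{-iH_2(t-t')}v\,dt'$. Once one photon has left, the other excitation evolves under its own network. For either order of escape, the amplitude is therefore

$$-i\int_0^\infty dt'\,\alpha(t')\sum_if_i(t_A-t')\otimes\phi_i(t_B-t').$$

In terms of the two photon frequencies,

$$\Psi(\nu,\omega)=G(\nu+\omega)\sum_if_i(\nu)\otimes\phi_i(\omega),\qquad G(z)=\frac1{z-\Sigma(z)},\tag{6}$$

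where $\Sigma(z)=\langle v,R_2(z)v\rangle$ and $\int|G|^2dE=2\pi\tau$. The three-level cascade with separate structured reservoirs was solved by Dalton and Garraway [11].

Define the positive semidefinite $2\times2$ matrices $J_{ij}(\nu)=\langle f_j(\nu),f_i(\nu)\rangle$ and $S_{ij}(\omega)=\langle\phi_i(\omega),\phi_j(\omega)\rangle$, with all ports included. Then $\|\Psi\|^2=|G|^2\,\mathrm{tr}(JS)$, and so

$$\int|G|^2W\,dE=1,\qquad W(E)=\int\mathrm{tr}[J(E-\omega)S(\omega)]\,d\omega .$$

The two isometries give $\langle v,e^{-iH_2t}v\rangle=\int We^{-iEt}dE$ for $t\ge0$. Hence $\Sigma(z)=\int W(E)(z-E)^{-1}dE$ for $\mathrm{Im}\,z>0$, and by Eq. (4),

$$2\pi W(E)=-2\,\mathrm{Im}\Sigma(E)=\|L_2R_2(E)v\|^2 .\tag{7}$$

### C. Sum rules

The packet $\phi_i(t)$ vanishes at $t=0$, so $\omega\phi_i(\omega)$ is the packet of $h_B|i\rangle$. The isometry then yields

$$\int S\,d\omega=1,\qquad\int(\omega-m)S\,d\omega=\frac\Delta2\,\mathrm{diag}(1,-1),\qquad\int(\omega-m)^2S\,d\omega\le\sigma^2 .\tag{8}$$

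In particular, $S_{ii}$ is a probability density with mean $m_i$ and variance at most $g^2$. A cavity can reshape the two exciton lines, but it cannot bring their means together.

## IV. Quantifying the entanglement

### A. Error of the source

Let $P$ be the probability that both photons reach the chosen output ports. Let $C$ be the concurrence [12] of their polarisation state after frequencies and port labels are traced out. We set $\varepsilon=1-PC$. For a state supported on $|xx\rangle$ and $|yy\rangle$, $C=2|\rho_{xx,yy}|$, which is the quantity $\mathcal Q$ of [2].

At fixed frequencies and ports the amplitude is a $2\times2$ matrix $GF\Phi^{\mathsf T}$, where the columns of $F$ and $\Phi$ are the corresponding components of $f_i$ and $\phi_i$. Its unnormalised concurrence is $2|G|^2|\det F\det\Phi|$. Concurrence is convex, and $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. Summing over ports therefore gives $PC\le2\iint|G|^2\sqrt{\det J\det S}$, or

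$$\varepsilon\ge\iint|G(\nu+\omega)|^2D\,d\nu\,d\omega,\qquad D=\mathrm{tr}(JS)-2\sqrt{\det J\det S}\ge0.\tag{9}$$

Static passive optics acting on either photon cannot increase $J$ or $S$. Equation (9), and all the lower bounds below, thus remain valid after arbitrary filters, wave plates and dispersive delay lines. The delays of these elements do not count towards $T$.

### B. Overlap of the exciton lines

Let $b_0=\int\sqrt{\det S}\,d\omega\le1$ and $b_2=\int(\omega-m)^2\sqrt{\det S}\,d\omega\le\sigma^2$. We have $\Delta=\int(\omega-m)(S_{xx}-S_{yy})\,d\omega$ and

$$(S_{xx}-S_{yy})^2\le(\mathrm{tr}S-2\sqrt{\det S})(\mathrm{tr}S+2\sqrt{\det S}).$$

The Cauchy–Schwarz inequality, with $(\omega-m)^2$ attached to either factor, gives

$$(1\mp b_0)(\sigma^2\pm b_2)\ge\Delta^2/4.\tag{10}$$

Dividing by $1\mp b_0$ and adding the two inequalities shows that $b_0\le\sqrt{1-s}$. For diagonal $S$ this is Nishiyama's bound on the overlap of distributions with given means and variances [13].

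### C. Local mismatch

Network $A$ can favour frequencies at which the two lines agree, so we need a version of this bound that holds in every spectral window. Write $\Lambda(g)=K_-^{-1/2}$, regarded as a function of $g$ at fixed $\Delta$. We show that for every constant matrix $J\ge0$, every real $\omega_0$ and every $w>0$,

$$\int\frac{D\,d\omega}{(\omega-\omega_0)^2+w^2}\ \ge\ \frac{w^2}{[\Lambda(g+w)+w]^2}\int\frac{\mathrm{tr}(JS)\,d\omega}{(\omega-\omega_0)^2+w^2}.\tag{11}$$

Shifting $m$ and rescaling $J$, we may take $\omega_0=0$ and $\mathrm{tr}J=2$, so that $p=\sqrt{\det J}\le1$. Let $\hat\sigma$, $\hat s$ and $\hat\Lambda$ denote values at $\hat g=g+w$, and call the left side of Eq. (11) $\mathcal D$.

First we bound $\mathcal D$ from below. Put $\delta=\int D\,d\omega=2(1-pb_0)$ and $Y=2(\hat\sigma^2+pb_2)$. The product $\delta Y$ is concave in $p$. It is at least $\Delta^2$ at $p=0$, and also at $p=1$ by Eq. (10). Thus $\delta\ge\Delta^2/Y$. From Eq. (8) and $\sigma^2+w^2\le\hat\sigma^2$,

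$$Z\equiv\int[(\omega-m)^2+w^2]D\,d\omega\le2\hat\sigma^2-2pb_2=4\hat\sigma^2-Y.$$

The Cauchy–Schwarz and triangle inequalities give

$$\delta\le\sqrt{\mathcal D}\left[\int(\omega^2+w^2)D\,d\omega\right]^{1/2}\le\sqrt{\mathcal D}\,\big(\sqrt Z+|m|\sqrt\delta\big).$$

Writing $Y=2\hat\sigma^2y$ with $1\le y\le2$, we obtain

$$\frac1{\mathcal D}\le(\hat\sigma^2+m^2)\left(\frac{ZY^2}{\hat\sigma^2\Delta^4}+\frac Y{\Delta^2}\right)\le(\hat\sigma^2+m^2)\,\frac{y^2(2-y)+\hat sy}{2\hat s^2}.$$

The last numerator is at most $\frac{32}{27}+\frac32\hat s$. By linearity it suffices to check $\hat s=0$ and $\hat s=1$, where its maxima are $32/27$ and $2.631\ldots$. Hence

$$\hat\Lambda^2\mathcal D\ge\frac{2\hat g^2}{\hat\sigma^2+m^2}.\tag{12}$$

Next we bound the weight in the window. Let $\chi=w^2/(\omega^2+w^2)$ and $\beta=\int\chi S\,d\omega$, a positive definite matrix. Averaging with the density $S_{ii}$,

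$$\beta_{ii}m_i=\langle\chi\omega\rangle-\langle(\chi-\beta_{ii})(\omega-m_i)\rangle.$$

Now $|\chi\omega|=w\sqrt{\chi(1-\chi)}$, and the variance of $\chi$ is at most $\beta_{ii}(1-\beta_{ii})$. So $\beta_{ii}|m_i|\le\hat g\sqrt{\beta_{ii}(1-\beta_{ii})}$, that is, $1/\beta_{ii}\ge1+m_i^2/\hat g^2$. Therefore

$$\mathrm{tr}\,\beta^{-1}\ge\sum_i\beta_{ii}^{-1}\ge2(\hat\sigma^2+m^2)/\hat g^2 .$$

Let $\mu_1\ge\mu_2$ be the eigenvalues of $\beta^{1/2}J\beta^{1/2}$. Taking the trace of $J\ge\mu_2\beta^{-1}$ and using Eq. (12) gives $2\mu_2\le\hat\Lambda^2\mathcal D$. Superadditivity of $\sqrt{\det}$ gives

$$(\sqrt{\mu_1}-\sqrt{\mu_2})^2=\mathrm{tr}(J\beta)-2p\sqrt{\det\beta}\le w^2\mathcal D.$$

Consequently

$$\sqrt{\mathrm{tr}(J\beta)}=\sqrt{\mu_1+\mu_2}\le\sqrt{2\mu_2}+\sqrt{\mu_1}-\sqrt{\mu_2}\le(\hat\Lambda+w)\sqrt{\mathcal D},$$

which is Eq. (11).

## V. Analytical result for an arbitrary cavity

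### A. Lower bound on the error

We now prove that every pair of networks satisfies, for all $w>0$ and with $T_w=T+1/w$,

$$\boxed{\ \varepsilon\ \ge\ \frac{1}{4\,[\Lambda(g+w)+w]^2\,\big[\sqrt{\tau T_w}+\sqrt2\,gT_w/w\big]^2}\ }\tag{13}$$

In particular, no such source emits Bell states with certainty. The proof shows that the biexciton must couple to some spectral weight in order to decay, and that $G$ cannot suppress the mismatch which, by Eq. (11), accompanies this weight.

Let $M=\int W(E)(E^2+w^2)^{-1}dE=-\mathrm{Im}\Sigma(iw)/w$ and $y=R_2(iw)v$. Equation (4) and the resolvent identity give

$$\|y\|^2+\frac{\|L_2y\|^2}{2w}=M,\qquad R_2(E)v=y+(iw-E)R_2(E)y.$$

Put $T'=T+1/(2w)$. By Eq. (5), $|\Sigma(E)|\le\|v\|\sqrt M\,(1+2T|E-iw|)$, so

$$|G(E)|^{-1}\le|E-iw|\,\big(1+2\|v\|T'\sqrt M\big).\tag{14}$$

Similarly, Eqs. (5) and (7) give $\sqrt{2\pi W}\le\|L_2y\|+2\sqrt T\,|E-iw|\,\|y\|$. By Cauchy–Schwarz,

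$$2\pi W(E)\le M\,[2w+4T(E^2+w^2)]\le4T'M\,(E^2+w^2).\tag{15}$$

Since $\tau<\infty$, the rational function $G$ has no poles in the closed upper half plane, and $-\mathrm{Im}\,G=\pi|G|^2W$ on the real axis. The Poisson formula gives

$$\int\frac{w^2|G|^2W}{E^2+w^2}\,dE=-w\,\mathrm{Im}\,G(iw)=\mathrm{Re}\frac1{1+\zeta},\qquad\zeta=\frac{i\Sigma(iw)}w .$$

By Eq. (15) the left side is at most $4\tau T'\xi^2$, where $\xi=w\sqrt M$. Since $\mathrm{Re}\,\zeta\ge0$ and $|\zeta|\le\|v\|\xi/w^2$, the right side is at least $(1+\|v\|\xi/w^2)^{-2}$. Thus $\xi^{-2}\le2\sqrt{\tau T'}\,(\xi^{-1}+\|v\|/w^2)$, which implies

$$\xi^{-1}\le2\sqrt{\tau T'}+\|v\|/w^2.\tag{16}$$

Finally we insert Eq. (14) in Eq. (9), and apply Eq. (11) at each $\nu$ with $\omega_0=-\nu$. This gives

$$\varepsilon\ge\frac{1}{[\Lambda(g+w)+w]^2\,(\xi^{-1}+2\|v\|T'/w)^2}.$$

Equation (16) and $\|v\|\le\sqrt2g$ now yield Eq. (13).

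For the lower bound in Eq. (2), take $w=g[(gT)^{-1/2}+(T/\tau)^{1/4}]$. Then $w/g\to0$, $T_w/T\to1$ and $gT_w/w=o(\sqrt{\tau T})$, so $4\tau T\varepsilon\ge K_-[1-o(1)]$.

### B. Error floors of earlier designs

In [3,4] the first photon enters a flat continuum, so Eq. (6) holds with constant $J$. Integrating over $\nu$ gives $2\pi\tau\,\mathrm{tr}J=1$, and Eqs. (9) and (10) give

$$PC\le b_0\le\frac{2g}{\sqrt{4g^2+\Delta^2}}.\tag{17}$$

In [2] the $A$ modes are degenerate with common width $\kappa$, so $J(\nu)$ is a constant matrix times a Lorentzian. Applying Eq. (11) with $w=\kappa/2$ at each total energy $E$ gives

$$\varepsilon\ge\left[1+2\Lambda(g+\kappa/2)/\kappa\right]^{-2}.\tag{18}$$

For $\kappa\ll g$ this is asymptotically $K_-/(4T^2)$. Both floors are independent of $\tau$, and hold for any detunings, any network $B$ and any filtering.

## VI. Analytical result for a notched cavity

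We now construct cavities without such a floor. Network $B$ gives the two excitons one identical line and places their difference in side lines. Network $A$ feeds the common line and has transmission zeros at the frequencies that would feed the others. The alignment of polaritons is the idea of [3,4]. Blocking a decay channel with a transmission zero is the principle of the Purcell filter [14].

### A. The networks

For each polarisation $i$, choose orthonormal states $|i,k\rangle$ with energies $k\Omega$, $k=0,\pm1$, such that

$$|i\rangle=\sum_kc_{ik}|i,k\rangle,\qquad c_{ik}\ge0,\quad c_{i0}>0.$$

The two combinations orthogonal to $|i\rangle$ are photon modes, so this specifies a Hamiltonian of the form in Sec. II. Couple each $|i,k\rangle$ with strength $\lambda$ to its own resonant mode, which leaks at rate $4\lambda$ into port $k$ with polarisation $i$. The component of $\phi_i$ in port $k$ is then $c_{ik}\ell(\omega-k\Omega)$, where

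$$|\ell(\omega)|^2=\frac{2\lambda^3/\pi}{(\omega^2+\lambda^2)^2},\qquad\int|\ell|^2d\omega=1,\qquad\int\omega^2|\ell|^2d\omega=\lambda^2 .$$

The network is admissible if the distributions $c_{xk}^2$ and $c_{yk}^2$ on the energies $k\Omega$ have means differing by $\Delta$ and variances at most $g^2-\lambda^2$.

For each polarisation, network $A$ has three modes $e_k$ at frequencies $k\Omega$. They share one port through

$$L_A=\sqrt\kappa\,\big(e_0^\dagger+\sqrt r\,e_{1}^\dagger+\sqrt r\,e_{-1}^\dagger\big),\qquad r\ge1 .$$

Only the central mode couples to the dot, with $\gamma_i=(\gamma/c_{i0})e_0$. We measure $\nu$ from this mode and tune the network so that the bare biexciton lies at $-\mathrm{Re}\,\Sigma(0)$. Then

$$G(E)^{-1}=E+i\Gamma/2-[\Sigma(E)-\Sigma(0)],\qquad\Gamma=2\pi W(0).$$

Let $f$ be the wave packet of $e_0$, and put $u_{ik}=c_{ik}/c_{i0}$. With the second photon in port $k$, Eq. (6) becomes

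$$\Psi_k=\gamma\,G(\nu+\omega)f(\nu)\,\ell(\omega-k\Omega)\,\big(u_{xk}|xx\rangle+u_{yk}|yy\rangle\big).\tag{19}$$

Port 0 therefore carries an exact Bell state.

### B. Upper bound on the error

Define

$$K=\frac1{2\Omega^2}\sum_{k=\pm1}(u_{xk}-u_{yk})^2,\quad\Gamma_0=\frac{8\gamma^2}\kappa,\quad\eta=4T^2\|v\|^2,\quad\eta'=2\lambda T\sqrt{\kappa T}.$$

We show that if $\eta,\eta'<1$ and all ports are collected, then $P=1$ and

$$\tau\le\frac1{\Gamma_0(1-\eta)^2(1-\eta')^2},\qquad\varepsilon\le\frac{K\kappa\Gamma_0}4\left(1+\frac1r\right)\left[\frac1{1-\eta}+2\lambda\sqrt{\tau T}\right]^2.\tag{20}$$

The resolvent identity and Eq. (5) give $|\Sigma(E)-\Sigma(0)|\le\eta|E|$. Hence $|G|^{-1}\ge(1-\eta)|E+i\Gamma/2|$, and

$$|EG(E)|\le\frac1{1-\eta},\qquad\tau\le\frac1{(1-\eta)^2\Gamma}.$$

The $e_0$ component of $-H_AR_A(0)e_0=e_0$ shows that $\sqrt{2\pi}|f(0)|=2/\sqrt\kappa$. Equation (5) gives $\sqrt{2\pi}|f(\nu)-f(0)|\le4T^{3/2}|\nu|$. Keeping only port 0 in $W(0)$ and using the triangle inequality,

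$$\Gamma\ge4\pi\gamma^2\int|f(-\omega)\ell(\omega)|^2d\omega\ge\Gamma_0(1-\eta')^2 .$$

This proves the bound on $\tau$, and hence $P=1$.

Let $I_k=\gamma^2\iint|G(\nu+\omega)f(\nu)\ell(\omega-k\Omega)|^2d\nu\,d\omega$. By Eq. (19), $\sum_kI_k(u_{xk}^2+u_{yk}^2)=1$ and $C=2\sum_kI_ku_{xk}u_{yk}$. Therefore

$$\varepsilon=\sum_{k=\pm1}I_k(u_{xk}-u_{yk})^2.\tag{21}$$

For $k=\pm1$, the vector $y_k=k(e_{-k}/\sqrt r-e_0)/\Omega$ satisfies

$$L_Ay_k=0,\qquad(-k\Omega-H_A)y_k=e_0,\qquad\|y_k\|^2=(1+1/r)/\Omega^2 .$$

The resolvent identity then gives $f(\nu)=-(\nu+k\Omega)\tilde f_k(\nu)$, where $\tilde f_k$ is the wave packet of $y_k$. This is the transmission zero. From Sec. III A, $\int|\tilde f_k|^2d\nu=\|y_k\|^2$ and $2\pi|\tilde f_k|^2\le4T\|y_k\|^2$. Writing $\nu+k\Omega=E-(\omega-k\Omega)$ and using the triangle inequality,

$$\sqrt{I_k}\le\gamma\|y_k\|\left[\sup_E|EG(E)|+2\lambda\sqrt{\tau T}\right].$$

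Substitution in Eq. (21) completes the proof of Eq. (20).

### C. Choice of weights

Three choices suffice. In the table, $g$, $\sigma$ and $s$ are evaluated with $g^2$ replaced by $g^2-\lambda^2$. Unlisted side weights vanish, and $c_{i0}$ is fixed by normalisation. In each row the means differ by $\Delta$ and the variances take the largest allowed value.

| Design | $\Omega$ | Side weights | $K$ |
|---|---|---|---|
| (a) | $\sigma/\sqrt s$ | $c_{x,1}^2=c_{y,-1}^2=s$ | $s^2/g^2$ |
| (b) | $2\sigma$ | $c_{x,1}^2=\frac{1+\sqrt s}2,\ c_{y,1}^2=\frac{1-\sqrt s}2$ | $s/(2g^2)$ |
| (c), for $n=9s/8<1$ | $\sigma/\sqrt n$ | $c_{x,\pm1}^2=c_{y,\mp1}^2=n\left(\frac12\pm\frac{\sqrt2}3\right)$ | $\dfrac{27s^2}{32(1-n)\sigma^2}$ |

The level alignments in (a) and (b) appear in [3,4].

At fixed $r$ and $\kappa/\Omega\to0$, non-degenerate perturbation theory shows that the eigenvectors of $H_A$ tend to the orthonormal modes $e_k$. Their decay rates are $\kappa$, $r\kappa$ and $r\kappa$ to leading order. The storage time is thus $[1+o(1)]/\kappa$.

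Now let the prescribed times satisfy $gT\to\infty$ and $\tau/T\to\infty$. Choose

$$\kappa=\frac{1+o(1)}T,\qquad\Gamma_0=\frac{1+o(1)}\tau,\qquad\lambda=\tau^{-3/4}T^{-1/4}.$$

Then $\eta$, $\eta'$, $\lambda\sqrt{\tau T}$, $\lambda/g$ and $\|\gamma_i\|/g$ all tend to zero. The $o(1)$ terms can therefore be chosen to meet both time constraints. The delay $1/\lambda$ of the second photon is also small compared with $\tau$. Equation (20) gives $\limsup4\tau T\varepsilon_{\min}\le K(1+1/r)$, and $r$ is arbitrary.

Designs (a) and (b) give the constant $K_+$. The ratio $K_+/K_-$ is largest at $s=1/2$, where it equals $\frac{32}{27}+\frac34<2$. This proves Eq. (2). As $\Delta/g\to0$, both $K_-$ and the constant of design (c) are asymptotic to $27\Delta^4/(512g^6)$. Taking this limit last,

$$\varepsilon_{\min}\sim\frac{27\,\Delta^4}{2048\,g^6\,\tau T}.\tag{22}$$

### D. Exact Bell states

In design (a) each side port carries a single polarisation, so Eq. (21) is the probability that the second photon misses port 0. Collecting port 0 alone gives $C=1$ exactly, with $1-P$ bounded by Eq. (20). At any fixed $\Delta$, $g$, $\kappa$ and $r$, letting $\gamma\to0$ with $\lambda\le\gamma$ gives $1-P=O(\gamma^2)$. The efficiency can thus be brought arbitrarily close to unity for any splitting.

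## VII. Discussion

Equation (20) is useful away from the asymptotic regime. For $r=1$, take the orthonormal basis

$$\frac{e_1+e_{-1}-2e_0}{\sqrt6},\qquad\frac{-i(e_1-e_{-1})}{\sqrt2},\qquad-\frac{e_0+e_1+e_{-1}}{\sqrt3}.$$

Substitution in $i(XH_A-H_A^\dagger X)=1$ shows that $X$ is real symmetric, with

$$X_{11}=X_{22}=\frac1\kappa+\frac{9\kappa}{4\Omega^2},\quad X_{33}=\frac1\kappa,\quad X_{12}=-\frac{\sqrt3}{2\Omega},\quad X_{23}=-\frac{\sqrt6}{2\Omega},\quad X_{13}=0.$$

Hence $T\le1/\kappa+9\kappa/(4\Omega^2)+3/(2\Omega)$.

Consider the values $\Delta=100\ \mu$eV and $g=110\ \mu$eV used in [4]. Equation (17) forces $\varepsilon>0.089$ for every scheme whose first photon enters a flat continuum. Now take design (a) with $r=1$, $\kappa=100\ \mu$eV, $\gamma=5\ \mu$eV and $\lambda=2\ \mu$eV. Then $\Omega\approx292\ \mu$eV, $T<1.8/\kappa$, $\eta<0.079$ and $\eta'<0.097$. Equation (20) gives $\tau<0.48$ ns and exact Bell states with $1-P<6\times10^{-4}$.

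These figures measure only the error caused by the splitting. In a real dot, emission into other modes limits the useful $\tau$, phonons add dephasing, and the narrow lines of network $B$ require very low absorption. Those errors would probably dominate the figure above. The lower bound already allows for cavity loss, whereas the construction assumes none.

The model also requires the biexciton binding energy to be much larger than $\Omega$ and the linewidths. Schemes in which one mode drives both steps [7], or in which photons from different steps overlap in frequency [15], lie outside it, and Eq. (13) makes no claim about them. The exact constant in Eq. (2) at intermediate $\Delta/g$ remains open within the stated factor of two.

## VIII. Summary

We have bounded the time-integrated entanglement of an asymmetric dot coupled to arbitrary passive networks, one on each step of the cascade. Perfect deterministic erasure of the which-path information is impossible. For $\tau\gg T\gg1/g$ the least error scales as $1/(\tau T)$, with a coefficient determined within a factor of two for every splitting and exactly to leading order for small splitting. Cavities with a few modes attain this scaling, pass below the error floors of the balanced-cavity and polariton schemes, and can emit exact Bell states with efficiency approaching unity.

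## References

1. O. Benson, C. Santori, M. Pelton and Y. Yamamoto, Phys. Rev. Lett. **84**, 2513 (2000).
2. T. M. Stace, G. J. Milburn and C. H. W. Barnes, Phys. Rev. B **67**, 085317 (2003); cond-mat/0211689.
3. R. Johne *et al.*, Phys. Rev. Lett. **100**, 240404 (2008); arXiv:0804.2396.
4. P. K. Pathak and S. Hughes, arXiv:0812.2474.
5. R. Johne, N. A. Gippius and G. Malpuech, arXiv:0811.3329.
6. N. Akopian *et al.*, Phys. Rev. Lett. **96**, 130501 (2006).
7. S. Schumacher *et al.*, Opt. Express **20**, 5335 (2012).
8. W. A. Coish and J. M. Gambetta, arXiv:0907.0437.
9. A. Fognini *et al.*, Opt. Express **26**, 24487 (2018).
10. I. Nassar, D. Cogan and I. Schwartz, arXiv:2604.12661.
11. B. J. Dalton and B. M. Garraway, quant-ph/0304178.
12. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
13. T. Nishiyama, arXiv:2010.13548.
14. M. D. Reed *et al.*, Appl. Phys. Lett. **96**, 203110 (2010).
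15. J. E. Avron *et al.*, Phys. Rev. Lett. **100**, 120501 (2008).
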